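\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}
\setlist{topsep=3pt,partopsep=0pt,itemsep=1pt,parsep=0pt}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\mc}{\mathcal}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\begin{document}

\title{Non-empty cross-$t$-intersecting families\\ of arbitrary uniformities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Families $\mc F_1\subseteq\binom{[n]}{k_1},\dots,\mc F_r\subseteq\binom{[n]}{k_r}$ are cross-$t$-intersecting if any two sets taken from different families share at least $t$ elements. Shi, Frankl and Qian asked for the maximum of $\sum_{i=1}^r|\mc F_i|$ when all the families are non-empty. The answer was known for $t=1$, for $r=2$, and for equal uniformities. This paper determines the maximum for all $r$, $t$ and $k_1\geq\cdots\geq k_r\geq t$, provided that $n\geq k_1+k_2+\sqrt{2(t-1)k_2}$. If $\mc F_2,\dots,\mc F_r$ are also $t$-intersecting, the same answer holds for every $n>k_1+k_2-t$. Besides the classical constructions, a new kind of extremal family occurs. The proof encodes sets as walks and uses a monotone coupling to reduce the problem to an intersection problem for the signs of these walks.
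\end{abstract}

\noindent {\bf Keywords}: $t$-intersecting family; non-empty cross-$t$-intersecting family; complete intersection theorem

\section{Introduction}

Let $n$, $k$ and $t$ be positive integers and put $[n]=\{1,2,\dots,n\}$. We use $2^{[n]}$ for the power set of $[n]$ and $\binom{[n]}{k}$ for the family of its $k$-subsets. For $\mc F\subseteq2^{[n]}$, put $\mc F^{(k)}=\mc F\cap\binom{[n]}{k}$. A binomial coefficient $\binom xy$ is zero unless $0\leq y\leq x$.

A family is {\em $t$-intersecting} if any two of its members, equal or not, share at least $t$ elements. The basic examples are the {\em Frankl families}
$$\mc A_j=\{A\subseteq[n]:|A\cap[t+2j]|\geq t+j\},\qquad 0\leq j\leq (n-t)/2 .$$
By the work of Erd\H{o}s, Ko and Rado \cite{EKR}, Frankl \cite{F78} and Wilson \cite{Wilson}, $\mc A_0^{(k)}$ is a largest $t$-intersecting family in $\binom{[n]}k$ when $n\geq(t+1)(k-t+1)$. Ahlswede and Khachatrian settled all the remaining cases.

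\begin{Theorem}\label{thm:AK}{\rm\cite{AK97,AK99}}
Let $k\geq t$ and $n>2k-t$. Every $t$-intersecting family $\mc F\subseteq\binom{[n]}k$ satisfies $|\mc F|\leq\max_j|\mc A_j^{(k)}|$.
\end{Theorem}

Let $r\geq2$. We call $\mc F_1,\dots,\mc F_r\subseteq2^{[n]}$ {\em cross-$t$-intersecting} if $|F\cap F'|\geq t$ whenever $F\in\mc F_i$, $F'\in\mc F_j$ and $i\neq j$, and {\em non-empty} if no $\mc F_i$ is empty. The study of the largest sum of sizes of such families began with Hilton and Milner \cite{HM} and Frankl and Tokushige \cite{FT}, who treated $r=2$ and $t=1$. Wang and Zhang \cite{WZ} solved the case $r=2$ for every $t$. Shi, Frankl and Qian \cite{SFQ} solved the case $t=1$ for any number of families of the same uniformity, and their theorem has since been extended in two directions. Zhang and Feng, and independently Huang and Peng, allowed different uniformities.

\begin{Theorem}\label{thm:ZF}{\rm\cite{HP,ZF}}
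Let $k_1\geq\cdots\geq k_r\geq1$ and $n\geq k_1+k_2$. If $\mc F_i\subseteq\binom{[n]}{k_i}$, $i\in[r]$, are non-empty cross-$1$-intersecting families, then
$$\sum_{i=1}^r|\mc F_i|\leq\max\left\{\binom n{k_1}-\binom{n-k_r}{k_1}+\sum_{i=2}^r\binom{n-k_r}{k_i-k_r},\ \sum_{i=1}^r\binom{n-1}{k_i-1}\right\}.$$
\end{Theorem}

Li and Zhang kept a single uniformity and allowed every $t$.

\begin{Theorem}\label{thm:LZ}{\rm\cite{LZ}}
Let $k>t$ and $n>2k-t$. If $\mc F_1,\dots,\mc F_r\subseteq\binom{[n]}k$ are non-empty cross-$t$-intersecting families, then
$$\sum_{i=1}^r|\mc F_i|\leq\max\left\{\sum_{x=t}^k\binom kx\binom{n-k}{k-x}+r-1,\ r\max_j|\mc A_j^{(k)}|\right\}.$$
\end{Theorem}

The common extension, with arbitrary $t$ and arbitrary uniformities, is Problem 4.5 in \cite{SFQ}. It is recorded as open in \cite{WLWF}, where the analogue without size restrictions is proved. This paper is devoted to that problem.

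Fix $k_1\geq\cdots\geq k_r\geq t$. We shall need two constructions. In the first, $\mc F_1$ consists of the $k_1$-sets with at least $t$ elements in $[k_r]$, and for $i\geq2$, $\mc F_i$ consists of the $k_i$-sets containing $[k_r]$. The sum of sizes is
$$g=\sum_{x=t}^{k_r}\binom{k_r}x\binom{n-k_r}{k_1-x}+\sum_{i=2}^r\binom{n-k_r}{k_i-k_r}.$$
For the second, let $0\leq j\leq(n-t)/2$ and put
$$\mc H_j=\{A\subseteq[n]:[k_r]\subseteq A\}\cup\{A\in\mc A_j:|A\cap[k_r]|\geq t\},\qquad f_j=\sum_{i=1}^r|\mc H_j^{(k_i)}|.$$
The family $\mc H_j$ is $t$-intersecting, so $\mc H_j^{(k_1)},\dots,\mc H_j^{(k_r)}$ are non-empty cross-$t$-intersecting. If $j\leq k_r-t$, then $\mc H_j=\mc A_j$. For larger $j$ the family $\mc A_j$ has no $k_r$-set, and we show in Section \ref{sec:remarks} that the modified families $\mc H_j$ cannot be omitted from the bounds below.

Our first theorem assumes that $\mc F_2,\dots,\mc F_r$ are $t$-intersecting, as they are in both constructions. Side conditions of this kind were studied for two cross-$1$-intersecting families in \cite{JXXZ}.

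\begin{Theorem}\label{thm:nested}
Let $r\geq2$, $k_1\geq\cdots\geq k_r\geq t$ and $n>k_1+k_2-t$. Let $\mc F_i\subseteq\binom{[n]}{k_i}$, $i\in[r]$, be cross-$t$-intersecting families with $\mc F_r\neq\emptyset$. If each of $\mc F_2,\dots,\mc F_r$ is $t$-intersecting, then
\begin{equation}\label{eqn:main}
\sum_{i=1}^r|\mc F_i|\leq\max\{g,f_0,f_1,\dots,f_{\lfloor(n-t)/2\rfloor}\},
\end{equation}
and the bound is attained.
\end{Theorem}

From Theorem \ref{thm:nested} we derive our main result, which has no side condition on the families.

\begin{Theorem}\label{thm:main}
Let $r\geq2$, $k_1\geq\cdots\geq k_r\geq t$ and $n=k_1+k_2+d$ with $d\geq0$. Suppose that at least one of the following holds:
\begin{enumerate}
\item[$(1)$] $d^2\geq2(t-1)(k_2-2t-d)$;
\item[$(2)$] $n\geq2k_1-t+\sqrt n$.
\end{enumerate}
If $\mc F_i\subseteq\binom{[n]}{k_i}$, $i\in[r]$, are non-empty cross-$t$-intersecting families, then \eqref{eqn:main} holds, and the bound is attained.
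\end{Theorem}

Condition $(1)$ holds whenever $n\geq k_1+k_2+\sqrt{2(t-1)k_2}$. For $t=1$ this is the whole range of Theorem \ref{thm:ZF}. In Wilson's range only two candidates survive.

\begin{Corollary}\label{cor:Wilson}
Let $r\geq2$, $k_1\geq\cdots\geq k_r\geq t$ and $n\geq\max\{k_1+k_2,(t+1)(k_1-t+1)\}$. The maximum of $\sum_{i=1}^r|\mc F_i|$ over non-empty cross-$t$-intersecting families $\mc F_i\subseteq\binom{[n]}{k_i}$ is $\max\{g,\sum_{i=1}^r\binom{n-t}{k_i-t}\}$.
\end{Corollary}

The difficulty for smaller $n$ is that different uniformities favour different Frankl families. We therefore record, for each set, which Frankl families contain it. These records are the signs of a walk. We show that nothing else about a set matters, and then solve the resulting problem on signs.

\section{Preliminaries}

A family is {\em shifted} if it is closed under replacing an element of a member by a smaller element outside that member. It is an {\em up-set} if it is closed under taking supersets. The following facts are standard.

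\begin{Lemma}\label{lem:shift}{\rm\cite{EKR,F87}}
\begin{enumerate}
\item[$(1)$] Simultaneous shifting turns cross-$t$-intersecting families into shifted cross-$t$-intersecting families. In each family it preserves the number of sets of each size, the presence of any set $[s]$, and the properties of being $t$-intersecting and of being an up-set.
\item[$(2)$] If $\mc F,\mc G\subseteq2^{[n]}$ are shifted and cross-$t$-intersecting $($possibly $\mc F=\mc G)$, then for any $F\in\mc F$ and $G\in\mc G$ there is $j\in[n]$ with $|F\cap[j]|+|G\cap[j]|\geq j+t$.
\end{enumerate}
\end{Lemma}

We encode sets as walks, an idea due to Frankl \cite{F78}; see \cite{FLST} for its use with two families. A {\em walk} on an interval $[u,v]$ of integers is a sequence $P=(P_u,\dots,P_v)$ with $|P_{j+1}-P_j|=1$ and $P_j\equiv j+t-1\pmod2$. The walk $S(A)$ of a set $A\subseteq[n]$ is given by
$$S_j(A)=2|A\cap[j]|-j-(t-1),\qquad 0\leq j\leq n .$$
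It starts at $1-t$, and if $|A|=k_i$ it ends at $-e_i$, where
$$e_i=n-2k_i+t-1 .$$
The {\em sign times} are $t,t+2,\dots$ and the {\em zero times} are $t+1,t+3,\dots$, in both cases up to $n$. A walk never vanishes at a sign time, and $A\in\mc A_j$ if and only if $S_{t+2j}(A)>0$. By a {\em zero} of a walk we always mean a time greater than $t$ at which it vanishes. For a sign time $m$, the {\em $m$-pattern} of $P$ is the vector of signs $\pm1$ of $P_t,P_{t+2},\dots,P_m$.

Walks and patterns are ordered coordinatewise. The conclusion of Lemma \ref{lem:shift} $(2)$ says that $S(F)\not\leq-S(G)$. The walks on $[u,v]$ form a distributive lattice under the coordinatewise minimum $\wedge$ and maximum $\vee$. A {\em product weight} is a finitely supported function $w(P)=\prod_jw_j(P_j)$ with all $w_j\geq0$. It satisfies $w(P)w(Q)=w(P\wedge Q)w(P\vee Q)$, so the four functions theorem of Ahlswede and Daykin \cite{AD} gives
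\begin{equation}\label{eqn:AD}
w(\mc X)w(\mc Y)\leq w(\mc X\wedge\mc Y)w(\mc X\vee\mc Y)
\end{equation}
for all sets $\mc X,\mc Y$ of walks. Here $\mc X\wedge\mc Y=\{P\wedge Q:P\in\mc X,Q\in\mc Y\}$, and similarly for $\vee$.

A {\em box} is a finite non-empty set of walks of the form $I=\{P:\alpha_j\leq P_j\leq\beta_j\text{ for all }j\}$, where infinite bounds are allowed. Write $I\preceq I'$ if the bounds can be chosen so that $\alpha_j\leq\alpha'_j$ and $\beta_j\leq\beta'_j$ for all $j$. The next lemma collects three well-known consequences of \eqref{eqn:AD}. The first is a form of the FKG inequality \cite{FKG}.

\begin{Lemma}\label{lem:corr}
Let $w$ be a product weight.
\begin{enumerate}
\item[$(1)$] Within the support of $w$, the $w$-mean of a decreasing function over a non-empty decreasing set is at least its overall $w$-mean.
\item[$(2)$] If $W(x,y)$ is the total weight of the walks from $x$ to $y$, then $W(x,y')W(x',y)\leq W(x,y)W(x',y')$ for $x\leq x'$ and $y\leq y'$.
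\item[$(3)$] If $I\preceq I'$ and $\mc W$ is an increasing set of walks, then $|\mc W\cap I|/|I|\leq|\mc W\cap I'|/|I'|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $(1)$, apply \eqref{eqn:AD} to the given set and each superlevel set of the function. For $(2)$, apply it to the walks from $x$ to $y'$ and the walks from $x'$ to $y$. For $(3)$, apply it with the counting weight to $\mc X=\mc W\cap I$ and $\mc Y=I'$, noting that $\mc X\wedge\mc Y\subseteq I$ and $\mc X\vee\mc Y\subseteq\mc W\cap I'$.
\end{proof}

The following coupling lets us pass from walks to patterns.

\begin{Lemma}\label{lem:coupling}
Let $m$ be a sign time. Consider all boxes $I$ of walks on $[0,n]$ whose members start at $1-t$ and have a common $m$-pattern. There are random walks $P^I$ on one probability space such that $P^I$ is uniform in $I$, and
$$I\preceq-I'\quad\Longrightarrow\quad P^I_j+P^{I'}_j\leq0\ \text{ for all } j\leq\min\{m+1,n\}.$$
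\end{Lemma}

\begin{proof}
Let $U_0,\dots,U_{n-1}$ be independent and uniform in $(0,1)$. Suppose that $P^I$ has been built up to time $j$ and $P^I_j=h$. Let $q$ be the probability that a uniform member of $I$ with this past steps up next. We let $P^I$ step up if $h\geq0$ and $U_j<q$, or if $h<0$ and $1-U_j<q$. Otherwise it steps down. Then $P^I$ is uniform in $I$.

Let $I\preceq-I'$. The sum $P^I_j+P^{I'}_j$ is even and is at most $0$ for $j=0$. So it is enough to show that the two walks do not both step up when $j\leq m$ and $P^I_j=h=-P^{I'}_j$. Let $q$ and $q'$ be their probabilities of stepping up. Applying Lemma \ref{lem:corr} $(3)$ to the continuations from $h$ within $I$ and within $-I'$, we get $q\leq1-q'$. If $h\neq0$, two upward steps would give $q+q'>U_j+(1-U_j)=1$. If $h=0$, then $j+1$ is a sign time not exceeding $m$. The patterns then force $q,q'\in\{0,1\}$, so one of them is $0$.
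\end{proof}

For $t\leq s\leq n$, let $M_s(k)=\sum_{x=t}^{s-1}\binom sx\binom{n-s}{k-x}$. Then
\begin{equation}\label{eqn:g}
g=M_{k_r}(k_1)+\sum_{i=1}^r\binom{n-k_r}{k_i-k_r}.
\end{equation}

\begin{Lemma}\label{lem:M}
If $k\leq k'\leq n-k$, then $M_s(k)\leq M_s(k')$.
\end{Lemma}

\begin{proof}
The sequence $M_s$ is a convolution of two log-concave sequences without internal zeros, and hence is unimodal. It therefore suffices to treat $k'=n-k$. The terms with $t\leq x\leq s-t$ have the same sum for $k$ and for $n-k$, by the substitution $x\mapsto s-x$. Every other term has $x>s/2$. For such a term $(k-x)+(n-k-x)<n-s$, and so $\binom{n-s}{k-x}\leq\binom{n-s}{n-k-x}$.
\end{proof}

\section{Proof of Theorem \ref{thm:nested}}

Throughout this section $\ell=k_r$ and $n>k_1+k_2-t$. Then $e_1+e_2\geq0$, and so $e_i\geq|e_1|$ for $i\geq2$.

Call a walk {\em admissible} if $|P_\ell|\leq\ell-t$ or $\ell$ is outside its domain. Thus $S(A)$ is admissible exactly when $t\leq|A\cap[\ell]|<\ell$. Admissibility depends only on the absolute values of the walk, and a walk starting from $0$ at a zero time is always admissible. Let $\mc P(x,y)$ be the set of admissible walks on $[0,n]$ from $x$ to $y$. For a set $\mc W$ of walks on $[0,n]$, define
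$$\Lambda(\mc W)=\sum_{i=2}^r|\mc W\cap\mc P(1-t,-e_i)|-|\mc W\cap\mc P(t-1,e_1)|.$$
We identify a set of $m$-patterns with the set of all walks having these patterns. A set $\mc W$ of walks or of patterns is {\em good} if it is increasing and $\mc W\cap(-\mc W)=\emptyset$. For a sign time $a$, let $\mc D_a$ be the set of walks that are positive at $a$. Our aim is to show that $\Lambda$ is maximized over good sets by $\emptyset$ or by some $\mc D_a$.

\begin{Lemma}\label{lem:patterns}
Let $m$ be a sign time, and let $\mc W$ be a good set of walks such that membership in $\mc W$ depends only on the values up to time $m+1$. Then there is a good set $\mc B$ of $m$-patterns with $\Lambda(\mc B)\geq\Lambda(\mc W)$.
\end{Lemma}

\begin{proof}
The walks in $\mc P(1-t,-e_i)$ with $m$-pattern $c$, if there are any, form a box. Let $P^{i,c}$ be the random walk that Lemma \ref{lem:coupling} assigns to this box. If $c\leq-c'$ and $i\geq2$, then $-e_i\leq e_j$ for every $j\in[r]$, so $P^{i,c}\leq-P^{j,c'}$ up to time $m+1$. Hence
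\begin{equation}\label{eqn:imply}
P^{i,c}\in\mc W\quad\Longrightarrow\quad-P^{j,c'}\in\mc W .
\end{equation}
Let $\mc B$ be the increasing set generated by the patterns $c$ such that $P^{i,c}\in\mc W$ for some $i\geq2$. By \eqref{eqn:imply}, $\mc B$ is good. For $i\geq2$, the expected value of $|\mc B\cap\mc P(1-t,-e_i)|$ is at least $|\mc W\cap\mc P(1-t,-e_i)|$.

The walk $-P^{1,-c}$, when defined, is uniform among the members of $\mc P(t-1,e_1)$ with pattern $c$. By \eqref{eqn:imply} it lies in $\mc W$ whenever $c\in\mc B$. So the expected value of $|\mc B\cap\mc P(t-1,e_1)|$ is at most $|\mc W\cap\mc P(t-1,e_1)|$. Some outcome therefore has $\Lambda(\mc B)\geq\Lambda(\mc W)$.
\end{proof}

In the rest of this section $s,u,v$ denote zero times. A {\em tail} from $u$ is a walk on $[u,n]$ starting at $0$. For a set $\mc Y$ of tails from $u$, let
\begin{itemize}
\item $\rho_u(\mc Y)$ be the number of its members ending at $-e_i$, summed over $2\leq i\leq r$;
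\item $\kappa_u(\mc Y)$ be the number of its members ending at $e_1$;
\item $\nu_u(\mc Y)$ be the number of its members ending at $-|e_1|$.
\end{itemize}
Put $\Lambda_u=\rho_u-\kappa_u$. On the set of all tails from $u$, $\kappa_u$ and $\nu_u$ take the same value $N_u$. Write the value of $\rho_u$ on this set as $\theta_uN_u$. If $N_u=0$, then $\rho_u$ vanishes and we put $\theta_u=0$.

\begin{Lemma}\label{lem:tails}
The number $\theta_u$ is non-increasing in $u$. For every increasing set $\mc Y$ of tails from $u$,
$$\rho_u(\mc Y)\leq\theta_u\nu_u(\mc Y),\qquad\nu_u(\mc Y)\leq\kappa_u(\mc Y),\qquad\Lambda_u(\mc Y)\leq(\theta_u-1)\nu_u(\mc Y).$$
\end{Lemma}

\begin{proof}
Let $L=n-u$. For $0\leq e\leq L$ with $e\equiv L\pmod 2$, the number of tails ending at $-e-2$ is $\frac{L-e}{L+e+2}$ times the number ending at $-e$. This factor increases with $L$, which gives the first assertion. The inequalities follow from Lemma \ref{lem:corr} $(3)$, because $-e_i\leq-|e_1|\leq e_1$ for $i\geq2$.
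\end{proof}

\begin{Lemma}\label{lem:horizon}
For every good set $\mc W$ of walks, there are a sign time $m$ and a good set $\mc B$ of $m$-patterns such that $\Lambda(\mc B)\geq\Lambda(\mc W)$, and either $m=t$ or $\theta_{m-1}\geq1$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:patterns}, applied with the last sign time, there is a pair $(m,\mc B)$ with $\mc B$ good and $\Lambda(\mc B)\geq\Lambda(\mc W)$. Choose one with $m$ smallest. Suppose that $m>t$ and $\theta:=\theta_{m-1}<1$.

Let $\mc B_\pm$ be the set of $(m-2)$-patterns $c$ with $(c,\pm1)\in\mc B$. Then $\mc B_-\subseteq\mc B_+$ and $\mc B_-\cap(-\mc B_+)=\emptyset$. Put $\mc C=\mc B_+\cap(-\mc B_+)$ and $\mc E=\mc B_+\setminus(\mc B_-\cup\mc C)$. Both $\mc B_-$ and $\mc B_-\cup\mc E=\mc B_+\setminus(-\mc B_+)$ are good. Let $\mc M$ be one of these two sets. Let $\mc W'$ consist of the walks $P$ whose $(m-2)$-pattern lies in $\mc B_+$, $\mc M$ or $\mc B_-$, according as $P_{m-1}$ is positive, zero or negative. Then $\mc W'$ is good, and it differs from $\mc B$ only on walks with a zero at $m-1$ and with $(m-2)$-pattern in $\mc C\cup\mc E$.

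Let $\rho_\pm$ and $\kappa_\pm$ be the values of $\rho_{m-1}$ and $\kappa_{m-1}$ on the tails with first step $\pm1$. By Lemma \ref{lem:tails}, $\rho_+\leq\theta\kappa_+$, and hence $\rho_-\geq\theta\kappa_-$. Let $\alpha(\mc X)$ count the admissible walks on $[0,m-1]$ from $1-t$ to $0$ with pattern in $\mc X$. Since $\mc C=-\mc C$, the walks in question with pattern in $\mc C$ contribute $\alpha(\mc C)(\rho_+-\kappa_+)\leq0$ to $\Lambda(\mc B)$, and none of them lies in $\mc W'$. Those with pattern in $\mc E$ contribute $\alpha(\mc E)\rho_+-\alpha(-\mc E)\kappa_+$.

If the last number is at most $0$, take $\mc M=\mc B_-$. Otherwise $\alpha(\mc E)\theta>\alpha(-\mc E)$, so $\alpha(\mc E)\rho_--\alpha(-\mc E)\kappa_-\geq0$, and we take $\mc M=\mc B_-\cup\mc E$. In either case $\Lambda(\mc W')\geq\Lambda(\mc B)$. Applying Lemma \ref{lem:patterns} to $\mc W'$ and $m-2$ contradicts the choice of $m$.
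\end{proof}

The next lemma is the main step.

\begin{Lemma}\label{lem:window}
Let $\mc B$ be a non-empty good set of $m$-patterns, where $m=t$ or $\theta_{m-1}\geq1$. Then there are sign times $a$ and $b$ such that
$$\Lambda(\mc B)\leq\tfrac12\max\{0,\Lambda(\mc D_a)\}+\tfrac12\max\{0,\Lambda(\mc D_b)\}.$$
\end{Lemma}

\begin{proof}
Let $a\leq m$ be the largest sign time such that the pattern which is positive exactly on $[a,m]$ lies in $\mc B$. Let $b$ be the smallest sign time such that the pattern which is positive exactly on $[t,b]$ lies in $\mc B$. Two members of a good set of patterns have a common positive entry, so $a\leq b$. By the choice of $a$ and $b$,
\begin{equation}\label{eqn:ab}
\begin{gathered}
\text{every walk positive on $[t,b]$ or on $[a,m]$ lies in $\mc B$,}\\
\text{and no walk negative on $[t,a]$ or on $[b,m]$ lies in $\mc B$.}
\end{gathered}
\end{equation}
By Lemma \ref{lem:tails}, $\theta_u\geq1$ for all $u<m$.

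For a walk $X$ on $[0,s]$ ending at $0$, let $\mc B_X$ be the increasing set of tails $y$ from $s$ such that the concatenation $Xy$ lies in $\mc B$. Put
$$\Phi(X)=\Lambda_s(\mc B_X)+\Lambda_s(\mc B_{-X}),\qquad\Psi(X)=\nu_s(\mc B_X)+\nu_s(\mc B_{-X}).$$
Write $\mc Y_s$ for $\mc B_X$ when $X$ is positive on $[t,s-1]$. It contains every other $\mc B_X$.

For a tail $y$ from $s$ ending at $-|e_1|$, let $\hat y$ be obtained by negating $y$ up to its last zero. This is an involution, and $y\leq-\hat y$. As $\mc B$ is good, we cannot have both $y\in\mc B_X$ and $\hat y\in\mc B_{-X}$. Call $y$ {\em blocked} if neither $y$ nor $\hat y$ lies in $\mc Y_s$, and let $A_s$ be the number of such tails that are not blocked. With Lemma \ref{lem:tails} we obtain
\begin{equation}\label{eqn:PhiPsi}
\Phi(X)\leq(\theta_s-1)\Psi(X),\qquad\Psi(X)\leq A_s\leq N_s,\qquad A_s\leq2\kappa_s(\mc Y_s).
\end{equation}
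For $s>b$, the set $\mc Y_s$ contains all tails and $A_s=N_s$.

We classify walks by their first zero $\sigma$ after $a$, with $\sigma=\infty$ if there is none. For $s>a$, let $\mc X_s$ be the set of admissible walks on $[0,s]$ that start at $1-t$ and have $\sigma=s$. Let $\phi_s^\pm$ be the number of those with sign $\pm1$ at time $a$. Negating the last excursion from $0$ shows that $\phi^+_s\leq\phi^-_s$, and that the members of $\mc X_s$ with a zero before $a$ are split equally between the two signs. Let $x$ be the number of walks in $\mc P(t-1,e_1)$ that are positive on $[a,n]$. Then
\begin{equation}\label{eqn:Da}
\Lambda(\mc D_a\cap\{\sigma=s\})=(\phi_s^+\theta_s-\phi_s^-)N_s,\qquad\Lambda(\mc D_a\cap\{\sigma=\infty\})=-x.
\end{equation}

For $X\in\mc X_s$, put $\omega(X)=\frac12$ if $X$ has a zero before $a$. Otherwise put $\omega(X)=1$ or $0$ according as $X$ is positive or negative on $[t,s-1]$. Then $\sum_X\omega(X)=\phi_s^+$. We show that
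\begin{equation}\label{eqn:sym}
\Lambda(\mc B\cap\{\sigma=s\})=\sum_{X\in\mc X_s}\bigl(\rho_s(\mc B_X)-\kappa_s(\mc B_{-X})\bigr)\leq\sum_{X\in\mc X_s}\omega(X)\Phi(X)-(\phi_s^--\phi_s^+)\kappa_s(\mc Y_s).
\end{equation}
First consider the walks $X$ with a given first zero $u<a$. The possible pieces on $[u,s]$ do not depend on the piece on $[0,u]$, and they are closed under negation. By reflection, at most half of the pieces on $[0,u]$ are positive on $[t,u-1]$. Since $\mc B$ is an increasing set of patterns, for each tail $y$ there are at most as many such $X$ with $y\in\mc B_X$ as with $y\in\mc B_{-X}$. So these walks contribute at most the sum of their values $\frac12\Phi(X)$. Among the walks $X$ with no zero before $a$, each positive one contributes $\rho_s(\mc Y_s)$ and each negative one contributes $-\kappa_s(\mc Y_s)$, by \eqref{eqn:ab}. The negative ones outnumber the positive ones by $\phi_s^--\phi_s^+$. This proves \eqref{eqn:sym}.

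If $b<s<m$, then \eqref{eqn:PhiPsi}--\eqref{eqn:sym} give $\Lambda(\mc B\cap\{\sigma=s\})\leq\Lambda(\mc D_a\cap\{\sigma=s\})$. On $\{\sigma>m\}$ the sets $\mc B$ and $\mc D_a$ coincide, by \eqref{eqn:ab}. Hence
\begin{equation}\label{eqn:late}
\Lambda(\mc B\cap\{\sigma>b\})\leq\Lambda(\mc D_a\cap\{\sigma>b\})=\Lambda(\mc D_b\cap\{\sigma>b\}).
\end{equation}

It remains to treat $a<s<b$. Call a walk $Z$ on $[0,u]$ ending at $0$ {\em live} if $\mc B_Z\cup\mc B_{-Z}\neq\emptyset$. A live walk remains live when it is cut off at an earlier zero. For $X\in\mc X_s$, let $\mc L_X$ be the set of tails $y$ such that $Xy$, cut off at its last zero before $b$, is live.

\begin{Claim}\label{clm:pair}
For $a<s<b$ and $X\in\mc X_s$, we have $\Phi(X)\leq\Lambda_s(\mc D_b\cap\mc L_X)+\frac12(\theta_s-1)\Psi(X)$.
\end{Claim}

\begin{proof}[{\bf Proof of Claim \ref{clm:pair}}]
Let $Z$ range over the extensions of $X$ that end at a zero $u\in[s,b)$. Group together the continuations of $Z$ and of $-Z$ that have no zero in $(u,b)$. We compare the contributions of each group to the two sides. If $Z$ is not live, all of them vanish. Suppose that $Z$ is live.

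First consider the continuations whose next zero is some $v\in(b,m)$. Fix a positive excursion $E$ on $[u,v]$, and let $Z_1=ZE$ and $Z_2=Z(-E)$. The continuations of $\pm Z_1$ and $\pm Z_2$ contribute $\Theta:=\Psi(Z_1)+\Psi(Z_2)\leq2N_v$ to $\Psi(X)$, and $(\theta_v-1)N_v$ to $\Lambda_s(\mc D_b\cap\mc L_X)$. Since $1\leq\theta_v\leq\theta_s$, their contribution to $\Phi(X)$ is
$$\Phi(Z_1)+\Phi(Z_2)\leq(\theta_v-1)\Theta\leq(\theta_v-1)N_v+\tfrac12(\theta_s-1)\Theta .$$

Now consider the continuations with no zero in $(u,m)$. The negative ones contribute nothing, by \eqref{eqn:ab}. The positive ones form an increasing set $\mc T$ of tails from $u$. As $Z$ is live, $\mc T$ is contained in both of $\mc B_Z$ and $\mc B_{-Z}$, or is contained in one and disjoint from the other. The contribution to $\Lambda_s(\mc D_b\cap\mc L_X)$ is $\Lambda_u(\mc T)$. The contributions to $\Phi(X)$ and $\Psi(X)$ are $c\Lambda_u(\mc T)$ and $c\nu_u(\mc T)$, where $c\in\{1,2\}$. The required inequality is clear for $c=1$. For $c=2$ it reads $\Lambda_u(\mc T)\leq(\theta_s-1)\nu_u(\mc T)$, which holds by Lemma \ref{lem:tails}.
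\end{proof}

Combining Claim \ref{clm:pair} with \eqref{eqn:PhiPsi} and \eqref{eqn:sym}, we get for $a<s<b$
$$\Lambda(\mc B\cap\{\sigma=s\})\leq\sum_{X\in\mc X_s}\omega(X)\Lambda_s(\mc D_b\cap\mc L_X)+\tfrac12(\phi_s^+\theta_s-\phi_s^-)A_s .$$
In view of \eqref{eqn:Da} and \eqref{eqn:late}, it follows that $\Lambda(\mc B)\leq\frac12(L+R)$, where
\begin{align*}
L&=\Lambda(\mc D_b\cap\{\sigma>b\})+\sum_{a<s<b}\ \sum_{X\in\mc X_s}2\omega(X)\Lambda_s(\mc D_b\cap\mc L_X),\\
R&=\sum_{s>a}(\phi_s^+\theta_s-\phi_s^-)A_s-x .
\end{align*}

\begin{Claim}\label{clm:left}
$L\leq\max\{0,\Lambda(\mc D_b)\}$.
\end{Claim}

\begin{proof}[{\bf Proof of Claim \ref{clm:left}}]
For $a<u<b$ put $\gamma(u)=\Lambda_u(\mc D_b)$. Then $\Lambda(\mc D_b\cap\{\sigma=s\})=(\phi_s^++\phi_s^-)\gamma(s)$ for $a<s<b$. Classifying the tails outside $\mc L_X$ by the first zero at which liveness fails, we see that $\Lambda_s(\mc D_b\cap\mc L_X)$ equals $\gamma(s)$ minus a non-negative combination of the numbers $\gamma(u)$ with $s\leq u<b$. Also $\sum_X2\omega(X)\leq\phi_s^++\phi_s^-$. So the term of $L$ indexed by $s$ is at most $\Lambda(\mc D_b\cap\{\sigma=s\})$ whenever $\gamma\geq0$ on $[s,b)$. In particular, $L\leq\Lambda(\mc D_b)$ if $\gamma$ is never negative.

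Otherwise let $u_0<b$ be the last zero time with $\gamma(u_0)<0$. We show that $L\leq0$. Consider the admissible walks on $[u_0,n]$ that start at $h$ and are positive at $b$. Let $\rho(h)$ be the number of them ending at $-e_i$, summed over $i\geq2$, and let $\kappa(h)$ be the number ending at $e_1$. For even $h\geq0$ put
$$V(h)=\rho(h)+\rho(-h)-\kappa(h)-\kappa(-h).$$
Fold each walk by taking absolute values on $[u_0,b]$, and give a folded walk the weight $2^z$, where $z$ is its number of zeros in $[u_0,b)$. This is a product weight with $\rho(h)+\rho(-h)=\sum_{i\geq2}W(h,-e_i)$ and $\kappa(h)+\kappa(-h)=W(h,e_1)$. By Lemma \ref{lem:corr} $(2)$,
$$W(h,-e_i)W(0,e_1)\leq W(0,-e_i)W(h,e_1)\qquad(i\geq2).$$
Since $V(0)=2\gamma(u_0)<0$, we conclude that $V(h)\leq0$ for every $h\geq0$.

Let $s\leq u_0$ and $X\in\mc X_s$. Enlarge $\mc L_X$ by requiring liveness only at the zeros up to $u_0$. This does not decrease $\Lambda_s(\mc D_b\cap\mc L_X)$, because $\gamma\geq0$ on $(u_0,b)$. The new requirement concerns only the piece on $[s,u_0]$, and it is unaffected by negating this piece after its last zero. So the new value is a non-negative combination of the numbers $V(h)$. Thus the terms of $L$ with $s\leq u_0$ are at most $0$, and $L\leq\Lambda(\mc D_b\cap\{\sigma>u_0\})$.

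Finally, let $q(h)$ count the admissible walks on $[0,u_0]$ from $1-t$ to $h$ with no zero in $(a,u_0]$. For $h>0$, reflection after the last visit to $0$ gives $q(h)\leq q(-h)$, and reflection up to the first zero gives $\rho(-h)\leq\rho(h)$ and $\kappa(-h)\leq\kappa(h)$. Therefore
$$\Lambda(\mc D_b\cap\{\sigma>u_0\})=\sum_{h\neq0}\bigl(q(h)\rho(h)-q(-h)\kappa(h)\bigr)\leq\sum_{h>0}\frac{q(h)+q(-h)}2V(h)\leq0 ,$$
as required.
\end{proof}

\begin{Claim}\label{clm:right}
$R\leq\max\{0,\Lambda(\mc D_a)\}$.
\end{Claim}

\begin{proof}[{\bf Proof of Claim \ref{clm:right}}]
In this proof all tails end at $-|e_1|$. Let $G(s,u)$ count the walks on $[s,u]$ from $0$ to $0$, with $G(s,u)=0$ for $u<s$. Let $c_u$ count the tails from $u$ with no later zero. Then $N_s=\sum_uc_uG(s,u)$.

If the part of a tail after one of its zeros is blocked, then the whole tail is blocked, because $\mc B$ is increasing. By \eqref{eqn:ab}, every tail whose last zero precedes $b$ is blocked. Classify the other blocked tails by the last zero $u<b$ after which the remaining part is blocked. This gives numbers $\delta_u\geq0$, independent of $s$, such that
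$$A_s=\sum_{u>b}c_uG(s,u)-\sum_{a<u<b}\delta_uG(s,u)\qquad\text{for all }s>a.$$
For $u>a$ put $J(u)=\sum_{s>a}(\phi_s^+\theta_s-\phi_s^-)G(s,u)$ and $K(u)=\sum_{s>a}\phi_s^-G(s,u)$. Then
\begin{gather}
\Lambda(\mc D_a)=\sum_{u>a}c_uJ(u)-x,\qquad R=\sum_{u>b}c_uJ(u)-\sum_{a<u<b}\delta_uJ(u)-x,\label{eqn:J}\\
\sum_{u>b}c_uK(u)-\sum_{a<u<b}\delta_uK(u)=\sum_{s>a}\phi_s^-A_s\geq0.\label{eqn:K}
\end{gather}

Note that $J(u)=0$ if $K(u)=0$. We show that $J(u)/K(u)$ is non-increasing over the times with $K(u)>0$. Let $p(h)$ count the admissible walks on $[0,a]$ from $1-t$ to $h$, so that $p(-h)$ counts those from $t-1$ to $h$. For $h>0$ we have $p(h)\leq p(-h)$ by reflection, and $p(h)/p(-h)$ is non-increasing where defined, by Lemma \ref{lem:corr} $(2)$. Give each non-negative admissible walk $Q$ on $[a,v]$ with $Q_v=0$ the weight $p(-Q_a)2^z$, where $z$ is its number of zeros in $(a,v)$. This is a product weight of total mass $K(v)$, and $1+J(v)/K(v)$ is the mean of
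$$\psi(Q)=\frac{p(Q_a)}{p(-Q_a)}\,\theta_{\sigma(Q)} .$$
The function $\psi$ is decreasing, by Lemma \ref{lem:tails}. For $a<u<v$, its mean over the decreasing set $\{Q_u=Q_{u+2}=\dots=Q_v=0\}$ is $1+J(u)/K(u)$. Lemma \ref{lem:corr} $(1)$ now gives $J(u)/K(u)\geq J(v)/K(v)$.

Hence there is a real number $\lambda$ such that $J(u)\geq\lambda K(u)$ for $a<u<b$ and $J(u)\leq\lambda K(u)$ for $u>b$. If $\lambda\geq0$, then $R\leq\Lambda(\mc D_a)$ by \eqref{eqn:J}. If $\lambda<0$, then $R\leq0$ by \eqref{eqn:J} and \eqref{eqn:K}.
\end{proof}

Since $\Lambda(\mc B)\leq\frac12(L+R)$, the lemma follows from Claims \ref{clm:left} and \ref{clm:right}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:nested}}]
By Lemma \ref{lem:shift} $(1)$ we may assume that all the families are shifted. Then $[\ell]\in\mc F_r$, so every member of every $\mc F_i$ has at least $t$ elements in $[\ell]$. Let $\mc W$ be the set of walks $P$ with $P\geq S(F)$ for some $F\in\mc F_2\cup\dots\cup\mc F_r$. By Lemma \ref{lem:shift} $(2)$, $\mc W$ is good and $-S(F)\notin\mc W$ for every $F\in\mc F_1$.

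Each member of $\mc F_i$ either contains $[\ell]$ or has an admissible walk. Since $|\mc P(t-1,e_1)|=M_\ell(k_1)$, it follows from \eqref{eqn:g} that $\sum_{i=1}^r|\mc F_i|\leq g+\Lambda(\mc W)$. The same count gives $f_j=g+\Lambda(\mc D_{t+2j})$. By Lemmas \ref{lem:horizon} and \ref{lem:window}, $\Lambda(\mc W)\leq\max\{0,\max_j\Lambda(\mc D_{t+2j})\}$, which proves \eqref{eqn:main}. The constructions in Section 1 attain the bound.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

In this section $\ell=k_r$ and $n=k_1+k_2+d$ with $d\geq0$. Let $\mu$ denote the right-hand side of \eqref{eqn:main}. We apply Theorem \ref{thm:nested} through the familiar device of separating the sets that lie in only one family.

\begin{Lemma}\label{lem:convert}
Let $\mc U_1,\dots,\mc U_r\subseteq2^{[n]}$ be cross-$t$-intersecting families, each containing $[\ell]$. Let $\mc N_i$ consist of the sets that lie in $\mc U_i$ and in no other $\mc U_j$. If $|\mc N_i^{(k_i)}|\leq|\mc N_i^{(k_1)}|$ for every $i$, then $\sum_{i=1}^r|\mc U_i^{(k_i)}|\leq\mu$.
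\end{Lemma}

\begin{proof}
Let $\mc U=\bigcup_i\mc U_i$, and let $\mc G$ consist of the sets that lie in at least two of the families. Each member of $\mc G$ shares at least $t$ elements with each member of $\mc U$, and $[\ell]\in\mc G$. By the hypothesis and Theorem \ref{thm:nested}, $\sum_i|\mc U_i^{(k_i)}|\leq|\mc U^{(k_1)}|+\sum_{i\geq2}|\mc G^{(k_i)}|\leq\mu$.
\end{proof}

We must first arrange that $[\ell]$ lies in all the families. Let $\ell'=k_{r-1}$. For $s\in\{\ell,\ell'\}$, put $\chi_s(A)=1$ if $[s]\subseteq A$, put $\chi_s(A)=-1$ if $|A\cap[s]|<t$, and put $\chi_s(A)=0$ otherwise. The {\em type} of $A$ is the vector formed by $\chi_\ell(A)$, $\chi_{\ell'}(A)$ and the signs of $S(A)$ at all sign times. Two types $c,c'$ are {\em opposed} if $c\leq-c'$. Two sets whose types are not opposed share at least $t$ elements. Indeed, either both lie in some $\mc A_j$, or one contains $[s]$ and the other has at least $t$ elements in $[s]$.

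\begin{Lemma}\label{lem:types}
Let $\mc F_i\subseteq\binom{[n]}{k_i}$, $i\in[r]$, be non-empty cross-$t$-intersecting families with $\sum_i|\mc F_i|>g$. Then there are $\mc U_1,\dots,\mc U_r\subseteq2^{[n]}$ with $\sum_i|\mc U_i^{(k_i)}|\geq\sum_i|\mc F_i|$ such that
\begin{enumerate}
\item[$(1)$] membership in $\mc U_i$ depends only on the type, and $\mc U_i$ contains all supersets of $[\ell]$;
\item[$(2)$] sets from different families never have opposed types.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that the $\mc F_i$ are shifted. Then $[\ell]\in\mc F_r$ and $[\ell']\in\mc F_{r-1}$, so $\chi_\ell\geq0$ on $\mc F_i$ for $i<r$, and $\chi_{\ell'}\geq0$ on $\mc F_r$.

The values $1,0,-1$ of $\chi_s$ correspond to $S_s>s-t$, $|S_s|\leq s-t$ and $S_s<t-s$. So the walks of the $k_i$-sets of type $c$, if there are any, form a box $I(i,c)$. Moreover $I(i,c)\preceq-I(j,c')$ when $i\neq j$ and $c,c'$ are opposed. Apply Lemma \ref{lem:coupling} with the last sign time. Let $\mc U_i$ consist of all sets whose type $c$ is such that $P^{I(i,c)}$ is the walk of a member of $\mc F_i$. Then $(2)$ holds by Lemma \ref{lem:shift} $(2)$, and $\mc U_i$ inherits the above bounds on $\chi_\ell$ and $\chi_{\ell'}$. The expected value of $|\mc U_i^{(k_i)}|$ is $|\mc F_i|$. Fix an outcome with $\sum_i|\mc U_i^{(k_i)}|\geq\sum_i|\mc F_i|$.

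If $\chi_\ell\geq0$ on $\mc U_r$, we add all supersets of $[\ell]$ to every family and are done. Otherwise $\mc U_r$ contains an $\ell$-set $B$ with $\chi_\ell(B)=-1$, and then $\chi_{\ell'}(B)=0$. We have $|B\cap[j]|\leq\min\{j,t-1\}$ for $j\leq\ell$, and $|B\cap[j]|\leq\min\{\ell,j-\ell+t-1\}$ for $j>\ell$. So $S(B)$ is never positive. By $(2)$, every member of $\mc U_1,\dots,\mc U_{r-1}$ contains $[\ell']$.

Since $\ell\leq\ell'\leq n-\ell$, we have $\binom n\ell\leq\binom n{\ell'}$. By double counting, the number of $\ell$-sets with at least $t$ elements in $[\ell']$ is then at most the number of $\ell'$-sets with at least $t$ elements in $[\ell]$. Hence, by Lemma \ref{lem:M} and \eqref{eqn:g},
$$\sum_{i=1}^r|\mc U_i^{(k_i)}|\leq M_\ell(\ell')+\binom{n-\ell}{\ell'-\ell}+1+\sum_{i=1}^{r-2}\binom{n-\ell'}{k_i-\ell'}\leq M_\ell(k_1)+\sum_{i=1}^r\binom{n-\ell}{k_i-\ell}=g,$$
a contradiction.
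\end{proof}

For $t\leq m\leq n$, an {\em $m$-system} is a tuple of cross-$t$-intersecting up-sets $\mc V_1,\dots,\mc V_r\subseteq2^{[m]}$, each containing $[\min\{m,\ell\}]$. Its {\em value} is $\sum_i\sum_{X\in\mc V_i}\binom{n-m}{k_i-|X|}$. The next lemma is a randomized form of the generating set argument of \cite{AK97}; see also \cite{LZ}.

\begin{Lemma}\label{lem:junta}
Suppose that $d^2\geq2(t-1)(k_2-2t-d)$ and $m>d+2t$. If some $m$-system has value greater than $\mu$, then so does some $(m-1)$-system.
\end{Lemma}

\begin{proof}
We may assume that the $m$-system $\mc V_1,\dots,\mc V_r$ is shifted. First let $m\leq\ell$. Suppose that some $\mc V_i$ has a $t$-set containing $m$. Then it contains $[t-1]\cup\{x\}$ for all $t\leq x\leq m$, so every other family equals $\{[m]\}$. By Lemma \ref{lem:M}, the value is at most $M_m(k_1)+\sum_j\binom{n-m}{k_j-m}$. This is at most $\mu$, by Theorem \ref{thm:nested} applied to the first construction with $[m]$ in place of $[k_r]$. So no such $t$-set exists, and we may add $[m-1]$ to every family. Thus, whether or not $m\leq\ell$, we may assume that $[\min\{m-1,\ell\}]\in\mc V_i$ for all $i$.

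Call $X\subseteq[m-1]$ an {\em $i$-candidate} if $X\notin\mc V_i$ and $X\cup\{m\}\in\mc V_i$. We shall select some candidates at random, and let $\mc V_i'\subseteq2^{[m-1]}$ be the up-set generated by $\mc V_i\cap2^{[m-1]}$ and the selected $i$-candidates. The $\mc V_i'$ form an $(m-1)$-system unless, for some $i\neq j$, we select an $i$-candidate $X$ and a $j$-candidate $Y$ with $|X\cap Y|=t-1$. By shiftedness such a pair has $X\cup Y=[m-1]$. Hence $|X|+|Y|=2x_0$, where $x_0=(m+t-2)/2$.

Put $p_i(x)=\frac{k_i-x}{n-m+1}$, so that $\binom{n-m}{k_i-x-1}=p_i(x)\binom{n-m+1}{k_i-x}$. The expected new value is at least the old one if every $i$-candidate of size $x$ is selected with probability at least $\min\{1,p_i(x)\}$. It remains to achieve this without selecting a pair as above.

Let $U$ be uniform in $(0,1)$. Select an $i$-candidate of size $x<x_0$ if $U<p_i(x)$, and one of size $x>x_0$ if $1-U<p_i(x)$. No forbidden pair arises, because $p_i(x)+p_j(2x_0-x)\leq1$ for $i\neq j$.

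Suppose that $x_0$ is an integer, and put $y_0=m-1-x_0=(m-t)/2$ and $p_i=p_i(x_0)$. The hypotheses give
$$(k_2-x_0)x_0-(k_2-y_0)y_0=(t-1)(k_2-m+1)\leq d^2/2\leq dy_0 .$$
Since $1-p_1=\frac{k_2+d-y_0}{n-m+1}$, this means that $p_2x_0/y_0\leq1-p_1$. Let $\pi=\max\{p_2,0\}(m-1)/y_0$. If $p_2>0$, then $\pi\leq p_2+1-p_1\leq1$.

With probability $\pi$, choose $z\in[m-1]$ uniformly and select, in all families, the candidates of size $x_0$ that avoid $z$. With probability $1-\pi$, select all $1$-candidates of size $x_0$ and no other candidates of this size. Neither choice gives a forbidden pair. For $i\geq2$, an $i$-candidate of size $x_0$ is selected with probability $\max\{p_2,0\}\geq p_i$. A $1$-candidate of size $x_0$ is selected with probability $1$ if $p_2\leq0$, and with probability $1-\pi+p_2\geq p_1$ otherwise.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
The constructions in Section 1 attain the bound. Suppose that $\sum_i|\mc F_i|>\mu$, and take $\mc U_1,\dots,\mc U_r$ from Lemma \ref{lem:types}. They are cross-$t$-intersecting, each contains $[\ell]$, and $\sum_i|\mc U_i^{(k_i)}|>\mu$.

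\noindent\underline{{\bf Case 1} $d^2\geq2(t-1)(k_2-2t-d)$.}
The up-sets generated by the $\mc U_i$ form an $n$-system of value greater than $\mu$. By Lemma \ref{lem:junta}, there is an $m$-system $\mc V_1,\dots,\mc V_r$ of value greater than $\mu$ with $m\leq d+2t$. Every $X\in\mc V_i$ has $|X|\geq t$. For $i\geq2$ we thus have $(k_i-|X|)+(k_1-|X|)\leq n-m$, and so $\binom{n-m}{k_i-|X|}\leq\binom{n-m}{k_1-|X|}$. Hence Lemma \ref{lem:convert} applies to the families $\{A\subseteq[n]:A\cap[m]\in\mc V_i\}$ and shows that the value is at most $\mu$, a contradiction.

\noindent\underline{{\bf Case 2} $n\geq2k_1-t+\sqrt n$.}
Here $e_1>0$ and $e_1(e_1+2)\geq n-1$. Define $\mc N_i$ as in Lemma \ref{lem:convert}. Every $A\in\mc N_i$ has $\chi_\ell(A)=\chi_{\ell'}(A)=0$. If $S(A)$ is negative at all sign times for some $A\in\mc N_i$, then by Lemma \ref{lem:types} $(2)$ all members of the other families contain $[\ell]$. In that case Lemma \ref{lem:M} gives $\sum_j|\mc U_j^{(k_j)}|\leq M_\ell(k_i)+\sum_j\binom{n-\ell}{k_j-\ell}\leq g$, which is impossible.

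So the walk of each $A\in\mc N_i^{(k_i)}$ has a last zero $u$. Every set whose walk agrees with $S(A)$ up to $u$ and is negative afterwards has the type of $A$, and hence lies in $\mc N_i$. Let $N=n-u$. By the ballot theorem, exactly $\beta(e)=\frac eN\binom N{(N+e)/2}$ of these walks end at $-e$. For $e_1\leq e<e_i$ with $e\equiv e_1\pmod 2$, we have $N\leq e(e+2)$, and so
$$\frac{\beta(e+2)}{\beta(e)}=\frac{(e+2)(N-e)}{e(N+e+2)}\leq1 .$$
Thus $\beta(e_i)\leq\beta(e_1)$. Summing over the pieces up to the last zero, we get $|\mc N_i^{(k_i)}|\leq|\mc N_i^{(k_1)}|$. Lemma \ref{lem:convert} again gives a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:Wilson}}]
Condition $(1)$ of Theorem \ref{thm:main} is immediate if $t=1$ or $k_1=t$. Otherwise it follows from $d\geq(t-1)(k_1-t-1)\geq k_2-2t$. By Wilson's theorem \cite{Wilson}, $|\mc H_j^{(k_i)}|\leq\binom{n-t}{k_i-t}$ for all $i$ and $j$, so $f_j\leq f_0=\sum_i\binom{n-t}{k_i-t}$.
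\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proofs above use none of Theorems \ref{thm:AK}--\ref{thm:LZ}. When all the uniformities equal $k$, every non-empty shifted family contains $[k]$, and $\mc H_j^{(k)}$ is $\mc A_j^{(k)}$ or $\{[k]\}$. The argument of Lemma \ref{lem:convert} then derives Theorem \ref{thm:LZ} from Theorem \ref{thm:nested} for all $n>2k-t$. Letting $r$ tend to infinity gives Theorem \ref{thm:AK}.

The families $\mc H_j$ with $j>k_r-t$ cannot be omitted from Theorem \ref{thm:main}. Take $t=2$, $k_r=4$ and $k_1=\dots=k_{r-1}=k$. Comparing traces on $[8]$ gives
$$|\mc H_3^{(k)}|-|\mc A_2^{(k)}|=16\binom{n-8}{k-5}-14\binom{n-8}{k-4}.$$
For $k=120$ and $n=255$ this difference is positive, $|\mc A_2^{(k)}|>|\mc A_1^{(k)}|>|\mc A_0^{(k)}|$, and condition $(2)$ holds. So for large $r$ we have $f_3>\max\{g,f_0,f_1,f_2\}$. The maximum is then attained neither by the first construction nor by the levels of a Frankl family.

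Two questions remain open. First, for $t\geq2$ we have not proved \eqref{eqn:main} without the side condition of Theorem \ref{thm:nested} for the values $n>k_1+k_2-t$ left out by Theorem \ref{thm:main}. There are fewer than $t+\sqrt{2(t-1)k_2}$ of them. Second, we have determined the maximum but have not classified all the families that attain it.

\end{document}
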